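\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\prob}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Tunneling through Kac's formula]{Tunneling of continuous time
Markov chains through Kac's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beltr\'an and Landim on the
tunneling of positive recurrent Markov chains on countable spaces. An
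identity of Kac type yields the joint law of the time spent in a well
and of the next well visited, with an explicit error. Their results on
valleys and their capacity criteria follow from the same argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec0}

A system close to a first order phase transition may rest for a long
time in one phase and then move abruptly to another. Cassandro, Galves,
Olivieri and Vares \cite{cgov} described this behavior through the
trajectories of a Markov process, and Bovier, Eckhoff, Gayrard and
Klein \cite{begk} through potential theory. Beltr\'an and Landim
\cite{bl} formulated it as a limit theorem. Given finitely many wells,
a sequence of Markov chains is said to tunnel if it visits a marked
point of each well before moving to another well, if the label of the
current well converges to a Markov chain, and if little time is spent
outside the wells. Their main theorem gives sufficient conditions for
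tunneling, and identifies the limiting rates with stationary averages
of the jump rates between wells.

The proof in \cite{bl} starts from a replacement lemma for additive
functionals of trace processes. It then establishes tightness by
Aldous' criterion and solves a martingale problem. These two steps are
carried out twice: first for an auxiliary chain with an additional
two-valued coordinate, to show that the marked points are attractors,
and then for the label. The method is developed further in \cite{bl2,
bl3} and surveyed in \cite{l}. Landim, Marcondes and Seo \cite{lms}
substitute a resolvent equation for the replacement lemma, and Kim and
Lee \cite{kl} extend this approach to infinitely many wells. These
works reach models without attractors, but they too conclude through
tightness and a martingale problem.

We prove in this article the theorem of \cite{bl}, in its full
generality, with no replacement lemma, tightness criterion or
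martingale problem. The idea is the following. Let $W$ be a well and
$A$ another one. Let $\tau$ be the time spent in $W$ before a different
well is reached, and put
\[
u(\eta)\;=\;\E_\eta\big[e^{-\beta\tau}\,
\one\{\text{the next well is }A\}\big]\;,\qquad \eta\in W\;.
\]
If $r$ is the mean rate of escape from $W$ and $r(W,A)$ the mean rate
of escape towards $A$, then
\begin{equation}
\label{idea}
\frac{r(W,A)}{\beta+r}\quad\text{is exactly a weighted average of the
values of $u$ on $W$.}
\end{equation}
This holds for every positive recurrent chain with $r<\infty$. If $W$
contains a point which is reached quickly, $u$ is nearly constant, and
therefore uniformly close to $r(W,A)/(\beta+r)$. This is the Laplace
transform of one step of a Markov chain with the desired rates, and it
only remains to concatenate the steps.

The ingredients have a history. Assertion \eqref{idea} is a version,
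with the exit position recorded, of the relation between hitting and
return times which goes back to Kac \cite{k} and to the Palm--Khinchin
formulas; see \cite{hlv, m}. In ergodic theory one deduces from this
relation that the two times are nearly exponential as soon as their
laws are close \cite{hsv, hlv}, and Zweim\"uller \cite{z} studies times
and positions jointly. The counterpart of \eqref{idea} for mean values
is the Hill relation \cite{bgl}. In metastability, exponential laws have
been derived from recurrence to a point \cite{begk, fmns} and from the
weak dependence of the exit time on the starting point \cite{bbi}.
Showing that a function is flat on each well, and then finding its
value by averaging, is also the plan of \cite{lms}. Our contribution is
the observation that \eqref{idea} produces precisely the mean rates of
\cite{bl}, so that their theorem reduces to one elementary estimate for
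a single well.

Section \ref{sec1} contains the definitions and the statements, and
Section \ref{sec2} an example. In Section \ref{sec3} we deduce the
theorems from estimates for a fixed chain, which are proved in Section
\ref{sec4}. No result of \cite{bl} is used. We rely on the strong
Markov property, on the cycle formula \eqref{cycle} for the invariant
measure, and on textbook facts about weak convergence.

\section{Notation and Results}
\label{sec1}

For each $N\ge1$, let $\{\eta^N_t:t\ge0\}$ be a right-continuous,
non-explosive, irreducible and positive recurrent Markov chain on a
countable set $E_N$. We write $R_N(\eta,\zeta)$ for its jump rates,
$\lambda_N(\eta)\in(0,\infty)$ for its holding rates, $\mu_N$ for its
invariant probability measure, and $\prob_\eta$, $\E_\eta$ for
probability and expectation when it starts from $\eta$. The integral of
$g$ with respect to a measure $\nu$ is $\<g\>_\nu$. The index $N$ is
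often dropped.

For $A,F\subset E_N$, let $T_A=\inf\{t\ge0:\eta_t\in A\}$, let $T^+_A$
be the same infimum taken from the time of the first jump on, and let
\[
T_A(F)\;=\;\int_0^{T_A}\one\{\eta_t\in F\}\,dt\;.
\]
Braces are omitted for singletons.

\subsection{Valleys and tunneling}

The definitions of this subsection are those of \cite{bl}. Consider two
disjoint nonempty subsets $W=W_N$, $V=V_N$ of $E_N$, a point
$\xi=\xi_N\in W$ and numbers $\theta_N>0$. Set $\ms E=W\cup V$ and
$\Delta=E_N\setminus\ms E$. One calls $W$ the well and $W\cup\Delta$
the basin.

\begin{definition}[Valley]
The triple $(W,W\cup\Delta,\xi)$ is a valley of depth $\theta_N$ if,
for all sequences $\eta^N\in W_N$, under $\prob_{\eta^N}$:
\begin{enumerate}
\item[(V1)] the probability of $\{T_\xi<T_V\}$ tends to $1$;
\item[(V2)] $T_V/\theta_N$ converges in law to a mean one exponential
variable;
\item[(V3)] $T_V(\Delta)/\theta_N$ tends to $0$ in probability.
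\end{enumerate}
\end{definition}

Let now $S=\{1,\dots,\kappa\}$, $\kappa\ge2$, let $\ms E^x=\ms E^x_N$,
$x\in S$, be disjoint subsets of $E_N$, and let $\xi_x=\xi^N_x\in\ms
E^x$. Put $\ms E=\bigcup_x\ms E^x$, $\breve{\ms E}^x=\ms E\setminus\ms
E^x$, $\Delta=E_N\setminus\ms E$, and $\Psi(\eta)=x$ for $\eta\in\ms
E^x$. The trace $\eta^{\ms E}_t$ of the chain on $\ms E$ is the path
which is left when the time intervals spent in $\Delta$ are deleted.
Its label is $X^N_t=\Psi(\eta^{\ms E}_t)$.

\begin{definition}[Tunneling]
The chains tunnel on the time scale $\theta_N$, with metastates $\ms
E^x$, metapoints $\xi_x$ and rates $r(x,y)$, if at each $x\in S$:
\begin{enumerate}
\item[(M1)] $\inf_{\eta\in\ms E^x}
\prob_\eta[T_{\xi_x}<T_{\breve{\ms E}^x}]\to1$;
\item[(M2)] for all sequences $\eta^N\in\ms E^x_N$, the process
$\{X^N_{t\theta_N}:t\ge0\}$ under $\prob_{\eta^N}$ converges in law, in
the Skorohod topology, to the Markov chain on $S$ with rates
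$r(\cdot,\cdot)$ started from $x$;
\item[(M3)] $\sup_{\eta\in\ms E^x}\E_\eta\big[\int_0^t
\one\{\eta_{s\theta_N}\in\Delta\}\,ds\big]\to0$ for all $t>0$.
\end{enumerate}
\end{definition}

\subsection{The positive recurrent case}

Return to a pair $(W,V)$. The jump rates of the trace on $\ms E=W\cup
V$ are
\begin{equation}
\label{rates}
R^{\ms E}(\eta,\zeta)\;=\;\lambda(\eta)\,
\prob_\eta\big[\eta_{T^+_{\ms E}}=\zeta\big]\;,
\qquad \eta\ne\zeta\in\ms E\;.
\end{equation}
Indeed, the chain leaves $\eta$ at rate $\lambda(\eta)$, and the trace
then moves at once to the point where the chain next meets $\ms E$,
which is independent of the holding time. For $A\subset V$, set
\[
R^W(\eta)=\one\{\eta\in W\}\sum_{\zeta\in V}R^{\ms E}(\eta,\zeta)\;,
\qquad
r_N(W,A)=\frac1{\mu(W)}\sum_{\eta\in W}\sum_{\zeta\in A}
\mu(\eta)R^{\ms E}(\eta,\zeta)\;.
\]
The hypotheses of \cite{bl} are
\begin{gather}
\tag{C1}
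\lim_{N\to\infty}\,\sup_{\eta\in W}
\prob_\eta\big[T_V(\Delta)>\delta\theta_N\big]=0
\quad\text{for all }\delta>0\;,\\
\tag{C2}
\lim_{N\to\infty}\,\sup_{\eta\in W}
\E_\eta\Big[\int_0^{T_\xi}R^W(\eta_t)\,dt\Big]=0\;,\\
\tag{C3}
\lim_{N\to\infty}\,r_N(W,V)\sup_{\eta\in W}\E_\eta[T_\xi(W)]=0\;.
\end{gather}
Asking that a supremum over $W_N$ vanish is the same as asking for
convergence to $0$ along all sequences $\eta^N\in W_N$. By
irreducibility, $r_N(W,V)>0$. Under (C3) this rate is finite for large
$N$, because either $W$ is a singleton or the supremum in (C3) is
positive.

We say that one of these conditions holds \emph{at $x\in S$} if it
holds for $(W,V,\xi)=(\ms E^x,\breve{\ms E}^x,\xi_x)$, and we
abbreviate
\[
r_N(x,y)=r_N(\ms E^x,\ms E^y)\;,\qquad
r_N(x)=r_N(\ms E^x,\breve{\ms E}^x)=\sum_{y\ne x}r_N(x,y)\;.
\]
Here is the main theorem.

\begin{theorem}
\label{main}
Assume that {\rm(C2)} and {\rm(C3)} hold at every $x\in S$, and that the
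limits
\begin{equation}
\tag{H0}
r(x,y)\;=\;\lim_{N\to\infty}\theta_N\,r_N(x,y)\;\in\;[0,\infty)\;,
\qquad x\ne y\;,
\end{equation}
exist. Then {\rm(M1)} and {\rm(M2)} hold at every $x$. If, moreover, at
each $x$ at least one of {\rm(C1)}, {\rm(M3)} holds, the chains tunnel
on the time scale $\theta_N$, with metastates $\ms E^x$, metapoints
$\xi_x$ and rates $r(x,y)$.
\end{theorem}

Theorem 2.8 of \cite{bl} is the case in which (M3) is assumed at the
absorbing states of the limiting chain and (C1) at the others. The next
statement is Theorem 2.7 there.

\begin{theorem}
\label{valley}
Assume {\rm(C2)}, {\rm(C3)} and
\begin{equation}
\label{annulus}
\lim_{N\to\infty}r_N(W,V)\sup_{\eta\in W}\E_\eta[T_V(\Delta)]\;=\;0\;.
\end{equation}
Then $(W,W\cup\Delta,\xi)$ is a valley of depth $1/r_N(W,V)$.
\end{theorem}

Both theorems rest on the following estimate, in which $N$ is fixed.

\begin{proposition}
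\label{exit}
Suppose that $r=r_N(W,V)$ is finite, and denote by
\[
a=\sup_{\eta\in W}\E_\eta\Big[\int_0^{T_\xi}R^W(\eta_t)\,dt\Big]\;,
\qquad b=r\sup_{\eta\in W}\E_\eta[T_\xi(W)]
\]
the quantities in {\rm(C2)}, {\rm(C3)}. For all $\eta\in W$, $A\subset
V$ and $s\ge0$,
\begin{gather}
\label{attr}
\prob_\eta[T_V<T_\xi]\;\le\;a\;,\\
\label{law}
\Big|\,\E_\eta\big[e^{-s\,r\,T_V(W)}\,\one\{\eta_{T_V}\in A\}\big]
-\frac1{1+s}\,\frac{r_N(W,A)}{r}\,\Big|\;\le\;a+sb\;.
\end{gather}
\end{proposition}

\subsection{Potential theory}

The capacity between two disjoint nonempty sets is
\begin{equation}
\label{cap}
\capa(W,V)\;=\;\sum_{\eta\in W}\mu(\eta)\lambda(\eta)\,
\prob_\eta[T_V<T^+_W]\;=\;\mu(W)\,r_N(W,V)\;.
\end{equation}
For reversible chains this is the minimum of the Dirichlet form used as
a definition in \cite{bl}; see Remark \ref{dirichlet}. Let
$\capa(\xi)=\inf\{\capa(\eta,\xi):\eta\in W\setminus\{\xi\}\}$, with
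$\inf\varnothing=\infty$, and consider the conditions
\[
\text{(H1)}\quad\lim_{N\to\infty}\frac{\capa(W,V)}{\capa(\xi)}=0\;,
\qquad\qquad
\text{(H2)}\quad\lim_{N\to\infty}\frac{\mu(\Delta)}{\mu(W)}=0\;,
\]
\[
\text{(H2$'$)}\quad\lim_{N\to\infty}\frac1{\theta_N\,r_N(W,V)}\,
\frac{\mu(\Delta)}{\mu(W)}=0\;.
\]

\begin{theorem}
\label{pot}
{\rm(i)} Under {\rm(H1)} and {\rm(H2)}, $(W,W\cup\Delta,\zeta)$ is a
valley of depth $\mu(W)/\capa(W,V)$ for every choice of
$\zeta=\zeta_N\in W_N$.

{\rm(ii)} Assume {\rm(H0)}. Assume that, at each $x\in S$, {\rm(H1)}
holds together with at least one of {\rm(H2$'$)}, {\rm(M3)}. Then the
chains tunnel as in Theorem \ref{main}.
\end{theorem}

Under (H0), conditions (H2) and (H2$'$) coincide at a non-absorbing
state. Theorem \ref{pot} thus contains Theorems 2.9, 2.10 and Remark
2.11 of \cite{bl}. Reversibility is not assumed; capacity criteria for
nonreversible chains were first obtained in \cite{bl2}.

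\section{An example}
\label{sec2}

The average in \eqref{idea} combines two measures on the well: the
conditioned invariant measure, with weight $\beta/(\beta+r)$, and the
law of the entrance point, with weight $r/(\beta+r)$. The example below
shows what happens when $u$ distinguishes between them.

\begin{example}
On $\{0,1,2\}$, let $R_N(0,2)=R_N(1,2)=1$ and $R_N(2,0)=R_N(2,1)=N$,
the other rates being zero. Take $W=\{1,2\}$, $V=A=\{0\}$ and $\xi=1$.
\end{example}

The invariant measure is proportional to $(N,N,1)$, so that
$r=N/(N+1)\to1$. Conditioned on $W$, it concentrates on $1$, whereas
the well is always entered at $2$. Conditioning on the first jump gives
$u(1)\to1/(1+2\beta)$ and $u(2)\to(1+\beta)/(1+2\beta)$. Hence $\beta
u(1)+u(2)\to1$, in agreement with \eqref{idea}. The exit time from
$\xi$ is asymptotically exponential, but its rate is $1/2$ and not
$1$. Here $b\to0$ and $a=1$: condition (C2) is what prevents the mean
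rate from counting the exits which immediately follow an entrance.

\section{Proof of the main theorems}
\label{sec3}

Proposition \ref{exit} and Lemma \ref{capest}, used here, are proved in
Section \ref{sec4}, which does not depend on the present one.

\subsection*{Proof of Theorem \ref{main}}

Condition (M1) follows from \eqref{attr} and (C2).

Fix $x_0\in S$ and starting points $\eta^N\in\ms E^{x_0}_N$. It is
enough to show that every subsequence has a further subsequence along
which the limits required in (M2) and (M3) hold under
$\prob_{\eta^N}$. We may therefore assume that $r_N(x,y)/r_N(x)$
converges to some $p(x,y)$ for all $x\ne y$. With $p(x,x)=0$, the matrix
$p$ is stochastic, and $r(x,y)=r(x)p(x,y)$, where $r(x)=\sum_{y\ne
x}r(x,y)$.

\smallskip\noindent\emph{The successive wells.}
Let $H_0=0$ and, for $k\ge0$,
\begin{gather*}
Y^N_k=\Psi(\eta_{H_k})\;,\qquad
H_{k+1}=\inf\big\{t>H_k:\eta_t\in\breve{\ms E}^{Y^N_k}\big\}\;,\\
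Z^N_k=r_N(Y^N_k)\int_{H_k}^{H_{k+1}}\one\{\eta_t\in\ms E\}\,dt\;.
\end{gather*}
By \eqref{law}, (C2) and (C3), for all $s\ge0$ and $x,y\in S$,
\[
\E_\eta\big[e^{-sZ^N_0}\,\one\{Y^N_1=y\}\big]\;\longrightarrow\;
\frac{p(x,y)}{1+s}\qquad\text{uniformly in }\eta\in\ms E^x\;.
\]
Apply the strong Markov property at $H_{m-1},\dots,H_1$, in this order.
Since the convergence is uniform, for all $x_1,\dots,x_m\in S$ and
$s_0,\dots,s_{m-1}\ge0$,
\[
\E_{\eta^N}\Big[\prod_{k=0}^{m-1}e^{-s_kZ^N_k}\,
\one\{Y^N_{k+1}=x_{k+1}\}\Big]\;\longrightarrow\;
\prod_{k=0}^{m-1}\frac{p(x_k,x_{k+1})}{1+s_k}\;\cdot
\]
By the continuity theorem for Laplace transforms, $(Y^N_k,Z^N_k)_{k\ge0}$
converges in law to $(Y_k,Z_k)_{k\ge0}$, where $Y$ is the discrete time
chain with matrix $p$ started from $x_0$, and the $Z_k$ are mean one
exponential variables, independent of each other and of $Y$.

\smallskip\noindent\emph{Condition {\rm(M2)}.}
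Set
\[
t^N_k=\sum_{j<k}\frac{Z^N_j}{\theta_N\,r_N(Y^N_j)}\;,\qquad
t_k=\sum_{j<k}\frac{Z_j}{r(Y_j)}\;,
\]
with $Z_j/0=\infty$. By definition of the trace, $X^N_{t\theta_N}=Y^N_k$
for $t^N_k\le t<t^N_{k+1}$. Since $S$ is finite, $t_k\to\infty$ almost
surely, and the process defined by $X_t=Y_k$ for $t_k\le t<t_{k+1}$ is
the Markov chain with rates $r(x)p(x,y)=r(x,y)$ started from $x_0$. In
particular, its law does not depend on the subsequence.

By Skorohod's representation theorem \cite[Theorem 6.7]{b}, we may
realize the convergence of $(Y^N_k,Z^N_k)_{k\ge0}$ almost surely. Then,
for each $k$, $Y^N_k=Y_k$ for large $N$, and, by (H0), $t^N_k\to t_k$ in
$[0,\infty]$. Let $T>0$ be a continuity point of $X$, so that
$t_k<T<t_{k+1}$ for some $k$. For large $N$, the piecewise linear
increasing bijection of $[0,T]$ which sends $t_j$ to $t^N_j$, $j\le k$,
transforms one path into the other, and it tends uniformly to the
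identity. The paths thus converge in the Skorohod topology on $[0,T]$
for all such $T$, which is convergence on $[0,\infty)$ \cite[Theorem
16.2]{b}. This proves (M2).

\smallskip\noindent\emph{Condition {\rm(M3)}.}
As in \cite{bl}, we cut the path at the times $H_k$. Fix $t>0$, and let
$\theta_ND_k$ be the time spent in $\Delta$ between $H_k$ and
$\min\{H_{k+1},H_k+t\theta_N\}$. For a chain started in $\ms E^x$, the
variable $D_0$ is bounded by $\min\{t,T_{\breve{\ms
E}^x}(\Delta)/\theta_N\}$, and also by the integral in (M3). Whichever
of (C1), (M3) is assumed at $x$, it follows that
$\epsilon_N=\sup_{\eta\in\ms E}\E_\eta[D_0]$ tends to $0$. On the event
$\{t^N_m>t\}$ we have $H_m\ge\theta_Nt^N_m>t\theta_N$, and the time
spent in $\Delta$ up to $t\theta_N$ is at most
$\theta_N(D_0+\dots+D_{m-1})$. Hence, by the strong Markov property,
\[
\E_{\eta^N}\Big[\int_0^t\one\{\eta_{s\theta_N}\in\Delta\}\,ds\Big]
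\;\le\;m\,\epsilon_N\;+\;t\,\prob_{\eta^N}[t^N_m\le t]\;.
\]
The upper limit in $N$ of the right hand side is at most $t\,P[t_m\le
t]$, which vanishes as $m\to\infty$. Since the starting points are
arbitrary, (M3) holds at $x_0$. \qed

\subsection*{Proof of Theorem \ref{valley}}

Let $\theta_N=1/r_N(W,V)$. Condition (V1) follows from \eqref{attr}, and
(V3) from \eqref{annulus} and Markov's inequality. By \eqref{law} with
$A=V$, the variable $T_V(W)/\theta_N$ converges in law to a mean one
exponential variable. As $T_V=T_V(W)+T_V(\Delta)$, (V2) follows. \qed

\subsection*{Proof of Theorem \ref{pot}}

By Lemma \ref{capest}, (H1) implies that (C2) and (C3) hold with any
$\zeta_N\in W_N$ in place of $\xi_N$, and that, for large $N$,
\[
r_N(W,V)\sup_{\eta\in W}\E_\eta[T_V(\Delta)]\;\le\;
2\,\frac{\mu(\Delta)}{\mu(W)}\;\cdot
\]
Under (H2) this gives \eqref{annulus}, and (i) follows from Theorem
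\ref{valley} and \eqref{cap}. Under (H2$'$) it gives (C1), and (ii)
follows from Theorem \ref{main}. \qed

\section{Continuous time Markov chains}
\label{sec4}

In this section $N$ is fixed, $W$ and $V$ are disjoint nonempty subsets
of the state space $E$, and $r=r(W,V)$. We recall the cycle formula
\cite[Theorems 1.7.5, 1.7.6, 3.5.1]{n}: for $o\in E$ and $g\ge0$,
\begin{equation}
\label{cycle}
\E_o\Big[\int_0^{T^+_o}g(\eta_t)\,dt\Big]\;=\;c_o\,\<g\>_\mu\;,
\qquad c_o=\frac1{\mu(o)\lambda(o)}\;\cdot
\end{equation}

For $\eta\ne\zeta$ in $\ms E=W\cup V$, call \emph{passage} from $\eta$
to $\zeta$ a visit to $\eta$ after which the first point of $\ms E$
occupied is $\zeta$. Given the past, a visit to $\eta$ has mean length
$1/\lambda(\eta)$ and, by \eqref{rates}, is a passage to $\zeta$ with
probability $R^{\ms E}(\eta,\zeta)/\lambda(\eta)$. Let $T$ be $T_o$ or
$T^+_o$ for some $o\in\ms E$, so that a passage which begins before $T$
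is completed by time $T$. Summing over the visits which begin before
$T$, we get, from any starting point,
\begin{equation}
\label{count}
\E\big[\#\{\text{passages from $\eta$ to $\zeta$ up to $T$}\}\big]
\;=\;R^{\ms E}(\eta,\zeta)\;
\E\Big[\int_0^T\one\{\eta_t=\eta\}\,dt\Big]\;.
\end{equation}

\subsection{The exit from a well}

The next lemma is the precise form of \eqref{idea}. Its second assertion
is needed only for Theorem \ref{pot}. Let $\mu^W=\mu(\,\cdot\,|\,W)$.

\begin{lemma}
\label{kac}
Suppose that $r<\infty$. There exists a probability measure $\nu$ on $W$
such that, for all $A\subset V$ and $\beta\ge0$, the function
$u(\eta)=\E_\eta[e^{-\beta T_V(W)}\one\{\eta_{T_V}\in A\}]$ satisfies
\begin{equation}
\label{identity}
\beta\,\<u\>_{\mu^W}\;+\;r\,\<u\>_\nu\;=\;r(W,A)\;.
\end{equation}
Moreover, $r\,\E_\nu[T_V(\Delta)]\le\mu(\Delta)/\mu(W)$.
\end{lemma}

\begin{proof}
Start the chain from a point $o\in V$. Put $\omega_0=0$ and, for
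$k\ge1$, let $\alpha_k$ be the first time after $\omega_{k-1}$ at which
the chain is in $W$, and $\omega_k$ the first time after $\alpha_k$ at
which it is in $V$. Let $K$ be the number of $k$ such that
$\alpha_k<T^+_o$. Since $o\in V$, the intervals $[\alpha_k,\omega_k)$,
$1\le k\le K$, lie in $[0,T^+_o)$. They are disjoint and contain all the
times $t<T^+_o$ spent in $W$. Their right endpoints are exactly the
times at which the passages from $W$ to $V$ are completed. By
\eqref{count} and \eqref{cycle},
\begin{equation}
\label{flux}
\E_o\Big[\sum_{k=1}^K\one\{\eta_{\omega_k}\in A\}\Big]
\;=\;c_o\,\mu(W)\,r(W,A)\;.
\end{equation}
In particular, $\E_o[K]=c_o\,\mu(W)\,r\in(0,\infty)$. Define the entrance
law
\[
\nu(\eta)\;=\;\frac1{\E_o[K]}\;
\E_o\Big[\sum_{k=1}^K\one\{\eta_{\alpha_k}=\eta\}\Big]\;,
\qquad\eta\in W\;.
\]

Let $\ell_k(t)$ be the time spent in $W$ between $t$ and $\omega_k$.
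Integrating the derivative of $e^{-\beta\ell_k(t)}$ from $\alpha_k$ to
$\omega_k$, we obtain
\[
\beta\int_{\alpha_k}^{\omega_k}\one\{\eta_t\in W\}\,
e^{-\beta\ell_k(t)}\,dt\;+\;e^{-\beta\ell_k(\alpha_k)}\;=\;1\;.
\]
Multiply by $\one\{\eta_{\omega_k}\in A\}$, sum over $k\le K$ and take
expectations; all terms are nonnegative. For
$t\in[\alpha_k,\omega_k)$, the time $\omega_k$ is the first visit to $V$
after $t$. Therefore, by the Markov property at time $t$ and by
\eqref{cycle}, the first term gives
\[
\beta\,\E_o\Big[\int_0^{T^+_o}\one\{\eta_t\in W\}\,u(\eta_t)\,dt\Big]
\;=\;c_o\,\mu(W)\,\beta\,\<u\>_{\mu^W}\;.
\]
The event $\{k\le K\}=\{\alpha_k<T^+_o\}$ is determined at time
$\alpha_k$. By the strong Markov property, the second term gives
\[
\E_o\Big[\sum_{k=1}^Ku(\eta_{\alpha_k})\Big]
\;=\;c_o\,\mu(W)\,r\,\<u\>_\nu\;.
\]
The right hand side gives \eqref{flux}. Dividing by $c_o\,\mu(W)$, we
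get \eqref{identity}.

In the same way, the mean time spent in $\Delta$ during the $K$
intervals is $\E_o[K]\,\E_\nu[T_V(\Delta)]$. By \eqref{cycle} it is at
most $c_o\,\mu(\Delta)$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exit}]
On the event $\{T_V<T_\xi\}$ there is a passage from $W$ to $V$ before
$T_\xi$. By \eqref{count}, the mean number of such passages is
$\E_\eta[\int_0^{T_\xi}R^W(\eta_t)\,dt]$. This proves \eqref{attr}.

Let $u$ be the function of Lemma \ref{kac} with $\beta=sr$, let
$\epsilon=a+sb$, and set, for $\eta\in W$,
\[
q(\eta)\;=\;1-\E_\eta\big[e^{-\beta T_\xi(W)}\,\one\{T_\xi<T_V\}\big]\;.
\]
Since $1-e^{-z}\le z$,
\[
\prob_\eta[T_V<T_\xi]\;\le\;q(\eta)\;\le\;
\prob_\eta[T_V<T_\xi]+\beta\,\E_\eta[T_\xi(W)]\;\le\;\epsilon\;.
\]
By the strong Markov property, the event $\{T_\xi<T_V\}$ contributes
$(1-q(\eta))u(\xi)$ to $u(\eta)$. Its complement contributes between $0$
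and $q(\eta)$. As $0\le u(\xi)\le1$,
\[
-\,\epsilon\,u(\xi)\;\le\;u(\eta)-u(\xi)\;\le\;\epsilon\,(1-u(\xi))\;.
\]
All the values of $u$ on $W$ thus lie in one interval of length
$\epsilon$. So does the mean of $u$ with respect to the probability
measure $(s\mu^W+\nu)/(1+s)$. By \eqref{identity}, this mean is
$r(W,A)/[(1+s)r]$, which proves \eqref{law}.
\end{proof}

The proofs of Theorems \ref{main} and \ref{valley} are now complete.

\subsection{Capacities}

In a cycle from $o\in V$ to itself, the passages from $V$ to $W$ and
those from $W$ to $V$ are equal in number. By \eqref{count} and
\eqref{cycle}, their mean numbers are $c_o\capa(V,W)$ and
$c_o\capa(W,V)$. The capacity is therefore symmetric.

Let $\eta\ne\zeta$. A cycle from $\zeta$ to itself visits $\eta$ with
probability $c_\zeta\capa(\zeta,\eta)$, and then continues until it hits
$\zeta$. Keeping only this last part of the cycle in \eqref{cycle}, we
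obtain the classical bound (cf.\ \cite[Chapter 2]{af})
\begin{equation}
\label{commute}
\E_\eta\Big[\int_0^{T_\zeta}g(\eta_t)\,dt\Big]\;\le\;
\frac{\<g\>_\mu}{\capa(\eta,\zeta)}\;,\qquad g\ge0\;.
\end{equation}

\begin{lemma}
\label{capest}
Suppose that $\gamma=\capa(W,V)/\capa(\xi)<1$. Then $r<\infty$, and the
constants $a$, $b$ of Proposition \ref{exit} are at most $\gamma$. They
are at most $2\gamma$ if, in their definition, $\xi$ is replaced by any
$\zeta\in W$. Moreover,
\[
r\sup_{\eta\in W}\E_\eta[T_V(\Delta)]\;\le\;
\Big(\gamma+\frac1{1-\gamma}\Big)\frac{\mu(\Delta)}{\mu(W)}\;\cdot
\]
\end{lemma}

\begin{proof}
The rate $r$ is finite because either $W$ is a singleton or
$\capa(W,V)<\capa(\xi)<\infty$. By \eqref{cap}, the functions $R^W$ and
$r\one_W$ both have integral $\capa(W,V)$ with respect to $\mu$. Hence
$a,b\le\gamma$ by \eqref{commute}. The point $\zeta$ is reached no later
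than at its first visit after $T_\xi$, so that two applications of
\eqref{commute} give the bound $2\gamma$.

For the same reason, for $\eta\in W$,
\[
r\,\E_\eta[T_V(\Delta)]\;\le\;r\,\E_\eta[T_\xi(\Delta)]
\;+\;r\,\E_\xi[T_V(\Delta)]\;.
\]
By \eqref{commute} and \eqref{cap}, the first term is at most
$\gamma\,\mu(\Delta)/\mu(W)$. By \eqref{attr} and the strong Markov
property, $\E_\nu[T_V(\Delta)]\ge(1-\gamma)\,\E_\xi[T_V(\Delta)]$, and
the second assertion of Lemma \ref{kac} bounds the second term.
\end{proof}

\begin{remark}
\label{dirichlet}
For the reader who defines capacities variationally, we recall why, if
$\mu$ is reversible, \eqref{cap} is the infimum of
\[
D(f)\;=\;\frac12\sum_{\eta\ne\zeta}\mu(\eta)R(\eta,\zeta)
\{f(\zeta)-f(\eta)\}^2
\]
over the functions $f\in L^2(\mu)$ equal to $1$ on $W$ and to $0$ on
$V$. Let $h(\eta)=\prob_\eta[T_W<T_V]$. If the infimum is finite,
truncation, a diagonal argument and Fatou's lemma provide a minimizer
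with values in $[0,1]$. Varying one value at a time shows that it is
harmonic on $\Delta$, hence equal to $h$ by recurrence. Finite or not,
the infimum is thus $D(h)$.

By \eqref{cycle}, and by \eqref{count} with $E$ in place of $\ms E$, the
sum of the squared jumps of $h(\eta_t)$ over a cycle based at $o\in V$
has mean $2c_oD(h)$. Cut the cycle at the visits of the jump chain to
$\ms E$. Along each piece, from its first step on, $h$ is a bounded
martingale. The sum of the squared jumps over a piece therefore has the
same mean as the square of the total increment. This square is $1$ for a
passage from $W$ to $V$ or from $V$ to $W$, and $0$ otherwise. Hence
$2c_oD(h)=2c_o\capa(W,V)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{af} D. Aldous, J. A. Fill: \emph{Reversible Markov Chains and
Random Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{bgl} M. Baudel, A. Guyader, T. Leli\`evre: On the Hill relation
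and the mean reaction time for metastable processes. arXiv:2008.09790.

\bibitem{bl} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
(2010). Statements are numbered here as in arXiv:0910.4088.

\bibitem{bl2} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains II, the nonreversible case. J. Stat.
Phys. {\bf 149}, 598--618 (2012).

\bibitem{bl3} J. Beltr\'an, C. Landim: A martingale approach to
metastability. Probab. Theory Related Fields {\bf 161}, 267--307 (2015).

\bibitem{bbi} A. Bianchi, A. Bovier, D. Ioffe: Pointwise estimates and
exponential laws in metastable systems via coupling methods. Ann.
Probab. {\bf 40}, 339--371 (2012).

\bibitem{b} P. Billingsley: \emph{Convergence of Probability Measures},
2nd edition. Wiley, 1999.

\bibitem{begk} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein:
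Metastability and low lying spectra in reversible Markov chains. Comm.
Math. Phys. {\bf 228}, 219--255 (2002).

\bibitem{cgov} M. Cassandro, A. Galves, E. Olivieri, M. E. Vares:
Metastable behavior of stochastic dynamics: a pathwise approach. J.
Stat. Phys. {\bf 35}, 603--634 (1984).

\bibitem{fmns} R. Fernandez, F. Manzo, F. R. Nardi, E. Scoppola:
Asymptotically exponential hitting times and metastability: a pathwise
approach without reversibility. arXiv:1406.2637.

\bibitem{hlv} N. Haydn, Y. Lacroix, S. Vaienti: Hitting and return times
in ergodic dynamical systems. Ann. Probab. {\bf 33}, 2043--2050 (2005).

\bibitem{hsv} M. Hirata, B. Saussol, S. Vaienti: Statistics of return
times: a general framework and new applications. Comm. Math. Phys.
{\bf 206}, 33--55 (1999).

\bibitem{k} M. Kac: On the notion of recurrence in discrete stochastic
processes. Bull. Amer. Math. Soc. {\bf 53}, 1002--1010 (1947).

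\bibitem{kl} S. Kim, J. Lee: Metastability of interacting stochastic
systems with countably many metastable states: beyond positive
recurrence. arXiv:2609.02331.

\bibitem{l} C. Landim: Metastable Markov chains. Probab. Surv.
{\bf 16}, 143--227 (2019).

\bibitem{lms} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. J. Eur. Math. Soc. {\bf 27}, 1563--1618 (2025).

\bibitem{m} J. Marklof: Entry and return times for semi-flows.
arXiv:1605.02715.

\bibitem{n} J. R. Norris: \emph{Markov Chains}. Cambridge University
Press, 1997.

\bibitem{z} R. Zweim\"uller: Hitting times and positions in rare events.
arXiv:1810.10381.

\end{thebibliography}

\end{document}
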